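\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\kk}{\Bbbk}
\nc{\FF}{\mathbb F}\nc{\ZZ}{\mathbb Z}\nc{\QQ}{\mathbb Q}\nc{\Gm}{\mathbb G_m}
\nc{\Bun}{\on{Bun}}\nc{\Gr}{\on{Gr}}\nc{\IC}{\on{IC}}\nc{\Sym}{\on{Sym}}
\nc{\Hom}{\on{Hom}}\nc{\ch}{\on{ch}}\nc{\rk}{\on{rk}}\nc{\Mod}{\on{Mod}}
\nc{\Dist}{\on{Dist}}\nc{\Ad}{\on{Ad}}\nc{\ad}{\on{ad}}
\nc{\BunW}{\widetilde{\Bun}_P}\nc{\BunN}{\overline{\Bun}_P}\nc{\BunH}{\overline{\Bun}_{P,H}}
\nc{\Mb}{{\bar M}}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cD}{\mathcal D}\nc{\cE}{\mathcal E}
\nc{\cF}{\mathcal F}\nc{\cG}{\mathcal G}\nc{\cI}{\mathcal I}\nc{\cJ}{\mathcal J}
\nc{\cK}{\mathcal K}\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}
\nc{\cQ}{\mathcal Q}\nc{\cS}{\mathcal S}\nc{\cW}{\mathcal W}
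\nc{\fq}{\mathfrak q}\nc{\fs}{\mathfrak s}\nc{\fP}{\mathfrak P}
\nc{\ug}{\check{\mathfrak u}}\nc{\pg}{\check{\mathfrak p}}
\nc{\gc}{\check{\mathfrak g}}\nc{\nch}{\check{\mathfrak n}}\nc{\tg}{\check{\mathfrak t}}
\nc{\rc}{\check\rho}\nc{\la}{\langle}\nc{\ra}{\rangle}
\nc{\Lpos}{\Lambda^{\on{pos}}}

\begin{document}

\title[Intersection cohomology of parabolic Drinfeld compactifications]{The exact range of the intersection cohomology formula for parabolic Drinfeld compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

\subsection{}
Let $X$ be a smooth projective curve, $G$ a reductive group and $P=MU$ a parabolic subgroup. Drinfeld introduced two relative compactifications of $\Bun_P$ over $\Bun_G$, denoted $\BunW$ and $\BunN$. The main theorem of Braverman, Finkelberg, Gaitsgory and Mirkovi\'c \cite[Theorem 1.12]{BFGM} describes the $\overline{\QQ}_\ell$-intersection cohomology sheaf of $\BunW$ in terms of $\Sym(\ug)$, where $\ug$ is the nilradical of the dual parabolic. They deduce a description for $\BunN$ in \cite[\S7]{BFGM}.

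In this paper we extend that theorem to a family of compactifications containing both stacks, and to coefficients of positive characteristic. We determine exactly when the resulting formula is true.

\subsection{The result}
Drinfeld's construction applies to any connected normal subgroup $H$ of $P$ with $U\subset H\subset[P,P]$. It gives a stack $\BunH$, which is $\BunW$ for $H=U$ and $\BunN$ for $H=[P,P]$. The simple factors of $M$ contained in $H$ determine an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\gc$ and an integral form $E$ of the operator $\ad(e):\ug\to\ug$.

Theorem \ref{main} says that the restrictions of $\IC(\BunH,\kk)$ to the strata have the character of $\Sym(\ug^f[2])$ \emph{if and only if $E$ has the same rank over $\kk$ as over $\QQ$}. Otherwise they have cohomology of the wrong parity. Theorem \ref{primes} says that the rank condition holds for all $P$ and $H$ \emph{if and only if the characteristic of $\kk$ is zero or good for $G$}.

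Here is what we do not prove. When the rank condition fails, we do not compute the stalks. In positive characteristic and for $H\ne[P,P]$, the perverse cohomology sheaves of the restrictions are determined only up to semisimplification. We ignore Frobenius, and we describe the restrictions locally on the strata.

\subsection{Earlier work}
Achar, Dhillon and Riche \cite{ADR} treated the Borel case in good characteristic. In their first remark they state the expectation that the descriptions of both $\BunW$ and $\BunN$ survive in good characteristic. Our results confirm this and show that for $\BunN$ no bad prime can be allowed. To our knowledge, the intermediate stacks $\BunH$ have not been treated even in characteristic zero.

The case $H=U$ is preparatory for us. It is the setting of the semi-infinite IC sheaf, studied by Gaitsgory \cite{Ga}, Dhillon--Lysenko \cite{DL} and F\ae rgeman--Hayash \cite{FH} in characteristic zero, and by Riche--Situ \cite{RS} with general coefficients. We take two ideas from \cite{Ga}: the approximation by large Schubert varieties, and the role of the coalgebra of distributions (compare also \cite{BKK}). The computation of Section \ref{form} is an integral counterpart of results of Ginzburg--Riche \cite{GR} and Macerato \cite{Ma}. It uses their method of localization in codimension one and a formula of Yun--Zhu \cite{YZ}.

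\subsection{The method}
In \cite{BFGM} the passage from $\BunW$ to $\BunN$ rests on the decomposition theorem and the relative hard Lefschetz theorem. The latter fails already for $SL_4$ at the good prime $2$.

We restrict instead to certain projective subvarieties of the affine Grassmannian, where the parity arguments of Juteau--Mautner--Williamson \cite{JMW} apply. The intersection forms that control the decomposition turn out to be dual to the orbit map of $\check U$ through a Whittaker functional. The differential of this map is $E$, so only the first power of the Lefschetz operator matters.

\subsection{Notation}\label{notation}
We use \'etale sheaves over an algebraically closed field $\FF$ and omit Tate twists. The coefficient field $\kk$ is $\FF_\ell$ or $\QQ_\ell$, with $\ell$ invertible in $\FF$; the results pass to extensions of $\kk$ by change of scalars. Perverse cohomology is denoted by $h^j$.

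The group $G$ is connected and $[G,G]$ is simply connected. Fix a Borel subgroup $B=TN$, with coweight lattice $\Lambda$, simple coroots $\alpha_i$ ($i\in I$) and half-sum of positive roots $\rc$. The parabolic $P$ is proper and standard, with opposite $P^-=MU^-$. Let $\Lambda_{G,P}$ be the quotient of $\Lambda$ by the coroots of $M$, and let $\Lpos_{G,P}$ be the monoid spanned by the $\alpha_i$, $i\notin I_M$. For $\theta$ in this monoid, $|\theta|$ is the height. We put $d_\theta=\la\theta,2\rc-2\rc_M\ra$.

Let $\cO=\FF[[t]]$ and $\cK=\FF((t))$. We write $\Gr_G(\lambda)$, $S^\nu$, $S^\nu_-$ for the orbits $G(\cO)t^\lambda$, $N(\cK)t^\nu$, $N^-(\cK)t^\nu$. The components of $\Gr_M$ and $\Gr_{P^\pm}$ carry superscripts in $\Lambda_{G,P}$, and $\fq,\fq^-$ are the projections of $\Gr_P,\Gr_{P^-}$ to $\Gr_M$. Inversion on $G(\cO)\backslash G(\cK)/G(\cO)$ is denoted by $\iota$.

We use the following facts; see \cite{MV}, \cite{BR} and \cite[\S6]{BFGM}.
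\begin{itemize}
\item On spherical complexes, the weight functors $F_\nu=R\Gamma_c(S^\nu,-)[\la\nu,2\rc\ra]$ and $F^-_\nu=R\Gamma_c(S_-^\nu,-)[-\la\nu,2\rc\ra]$ are t-exact and compute weight spaces. Convolution is t-exact. So is $\fq^-_!(-|_{\Gr^\theta_{P^-}})[-d_\theta]$, which corresponds to restriction to $\check M$.
\item The intersection $S^\nu\cap\Gr_G(\lambda)$ has pure dimension $\la\lambda+\nu,\rc\ra$ for $\lambda$ dominant, and $\dim S^\nu\cap S_-^{\nu'}\le\la\nu-\nu',\rc\ra$.
\item Let $\cJ_G(\lambda)=h^0(j_!\kk[\dim])$ be the standard sheaf of $\Gr_G(\lambda)$. It is defined over $\ZZ_\ell$, commutes with change of scalars, and corresponds to the Weyl module $W(\lambda)$. The components of $S^\nu\cap\Gr_G(\lambda)$ form a basis of $F_\nu\cJ_G(\lambda)$. Among perverse extensions, $\cJ_G(\lambda)$ is characterized by lying in perverse degrees $\le-2$ on the boundary.
\end{itemize}

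A cocharacter $\lambda$ of $Z(M)$ is \emph{deep} if its pairings with the simple roots outside $M$ are large compared with the data already fixed. Then every point $g$ of a given bounded subset of $\Gr_P$ lies in $t^{-\lambda}U(\cO)t^\lambda\cdot\fq(g)$. Moreover, in a given range of weights $W(\lambda)$ is free over $\Dist(\check U^-)$.

\section{Drinfeld's compactifications}

\subsection{}
Write $[M,M]=M_1\times M_2$ and $H=M_1U$. Put $\Mb=P/H$ and $L=TM_1$, and let $Q\subset P$ be the standard parabolic with Levi factor $L$. The coweight lattice of $\Mb$ is $\Lambda_{G,Q}$.

As in \cite[\S1.1]{BFGM}, the stack $\BunH$ classifies triples $(\cF_G,\cF_\Mb,\kappa)$. Here $\kappa$ is a system of maps $(V^H)_{\cF_\Mb}\to V_{\cF_G}$, indexed by the $G$-modules $V$, which are injective on geometric fibers and satisfy the Pl\"ucker relations. Equivalently, $\kappa$ is a section of the associated bundle with fiber $\overline{G/H}=\on{Spec}\FF[G]^H$ which lies generically in $G/H$. Thus $\BunH$ is algebraic and contains $\Bun_P$ as an open substack.

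Its local counterpart is
\[
\cS=\{(m,g)\in\Gr_\Mb\times\Gr_G:\ m\cdot V^H(\cO)\subset g\cdot V(\cO)\text{ for all }V\}.
\]
The fiber over $g=1$ is a disjoint union $\Gr_\Mb^+$ of projective schemes $\Gr_\Mb^{+,\theta}$, $\theta\in\Lpos_{G,P}$. A pair $(m,g)$ lies in $\cS$ if and only if $\fq(g)^{-1}m\in\Gr_\Mb^+$. We call the $\Mb(\cO)$-orbit of this element the \emph{defect}.

The antidominant coweight of an orbit in $\Gr^+_\Mb$ has the form $\sum_{i\notin I_L}n_i\alpha_i$ with $n_i\ge0$, and the same sum defines an orbit in $\Gr_M^+$. Hence $\BunW\to\BunH$ is surjective, and $\Bun_P$ is dense in $\BunH$.

\subsection{}\label{strata}
A point of $\BunH$ consists of a $P$-bundle, obtained by saturating $\kappa$, and modifications of the induced $\Mb$-bundle at distinct points $x_k$. Fixing their degrees $\theta_k$ defines a stratum. It is fibered, with fiber $\prod_k\Gr_\Mb^{+,\theta_k}$, over the product of $\Bun_P$ and a configuration space.

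By \ref{zastava} below, there are complexes $\cA_\theta$ on $\Gr_\Mb^{+,\theta}$ with spherical perverse cohomology such that, locally in the smooth topology, the $*$-restriction of $\IC(\BunH,\kk)$ to this stratum is the constant family with fiber
\[
\boxtimes_k\,\cA_{\theta_k}[\dim\Bun_P].
\]
So the problem is to compute $\cA_\theta$. We put
\[
\ch\cA_\theta=\sum_{\gamma\in\Lambda_{G,Q},\ j\in\ZZ}\dim F_\gamma(h^j\cA_\theta)\,z^\gamma q^j.
\]

\subsection{}\label{dual}
Let $\gc$ be the Lie algebra of the dual group over $\ZZ$, with Chevalley basis $e_\beta,f_\beta$. Let $\psi\in\gc^*$ take the value $1$ on $f_{\alpha_i}$ for $i\in I_L$, and vanish on $\tg$ and on all other root vectors. Define
\[
E:\ug\to\pg^\perp,\qquad \xi\mapsto\ad^*_\xi\psi .
\]
A vector of weight $\beta$ is given the \emph{degree} $\la\beta,2\rc_L\ra$. Its contribution to a character is $z^\gamma q^{\la\beta,2\rc_L\ra}$, where $\gamma$ is the image of $\beta$ in $\Lambda_{G,Q}$, and the shift $[2]$ multiplies characters by $q^{-2}$. The map $E$ preserves $\gamma$ and raises the degree by $2$.

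Over $\QQ$, an invariant form identifies $E$ with $\ad(e)$, where $(e,2\rc_L,f)$ is a principal triple of $\check L$. We write $\ug^f$ for the kernel of $\ad(f)$ in $\ug_\QQ$. It is a module over the dual group of $\Mb$, concentrated in degrees $\le0$. Finally, the parity of $\la\beta,2\rc_L\ra$ depends only on the image of $\beta$ in $\Lambda_{G,P}$.

\begin{thm}\label{main}
The following conditions on $P$, $H$ and $\kk$ are equivalent.
\begin{enumerate}
\item[(a)] The map $E$ has the same rank over $\kk$ as over $\QQ$.
\item[(b)] $\sum_\theta\ch\cA_\theta=\ch\Sym(\ug^f[2])$.
\item[(c)] For all $\theta$, we have $h^j\cA_\theta=0$ unless $j\equiv\la\theta,2\rc_L\ra\pmod 2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{primes}
These conditions hold for all $P$ and $H$ if the characteristic of $\kk$ is zero or good for $G$. If it is bad, they fail for $\BunN$ for some $P$.
\end{thm}

In characteristic zero, spherical sheaves are semisimple and have no odd extensions. So (b) says that $\cA_\theta$ is the image of $\bigoplus_i\Sym^i(\ug^f)_\theta[2i]$ under the Satake equivalence for $\Mb$. For $H=U$ we have $E=0$ and $\ug^f=\ug$, and this is the formula of \cite[Theorem 1.12]{BFGM}. For $H=[P,P]$ the group $\Mb$ is a torus, and (b) gives all the stalks of $\IC(\BunN,\kk)$, as in \cite[Theorem 7.3]{BFGM}.

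\begin{lem}\label{rank}
For $\gamma\in\Lambda_{G,Q}$, the restriction of $E$ to $\ug_\gamma$ has the same rank over $\kk$ as over $\QQ$ if and only if its kernel over $\kk$ lies in degrees $\ge0$.
\end{lem}

\begin{proof}
Over $\QQ$, the map $E$ is injective in degrees $j\le-1$ and surjective in degrees $j\ge-1$. The transpose of $E$ on $\ug_{\gamma,j}$ is the analogous map on $\ug^-_{-\gamma,-j-2}$. There is an automorphism of $\gc$ which acts on $\Lambda$ by $-w_0^L$ and fixes $\psi$, and it identifies this transpose with $E$ on $\ug_{\gamma,-j-2}$. So over any field, injectivity in degree $j$ is equivalent to surjectivity in degree $-j-2$.
\end{proof}

\section{Zastava spaces}

\subsection{}\label{zastava}
The Zastava space $Z^\theta$ classifies points of $\BunH$ for which $\cF_\Mb$ has degree $-\theta$, together with a reduction of $\cF_G$ to $U^-$ which is generically transversal to $\kappa$. Let $X^\theta$ be the space of effective $\Lambda_{G,P}$-valued divisors of degree $\theta$, and let $\Mod^\theta$ be the version of $\Gr_\Mb^{+,\theta}$ over $X^\theta$. There are maps $Z^\theta\xrightarrow{\pi}\Mod^\theta\to X^\theta$ and a section $\fs$ of $\pi$. The fiber of $Z^\theta$ over $\theta\cdot x$ is
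\[
\mathbb S^\theta=\cS\cap(\Gr_\Mb^\theta\times\Gr_{U^-}),\qquad \pi(m,g)=m,\quad \fs(m)=(m,1).
\]
We need the following facts.
\begin{enumerate}
\item[(Z1)] $Z^\theta$ is of finite type, and its defect-free part is smooth and dense, of dimension $d_\theta$. The spaces $Z^\theta$ and $\Mod^\theta$ factorize over disjoint divisors and depend on $X$ only \'etale locally.
\item[(Z2)] A central cocharacter of $M$ contracts $Z^\theta$ onto $\fs(\Mod^\theta)$. Hence $\fs^!\IC\cong\pi_!\IC$.
\item[(Z3)] The transversality locus in $\BunH\times_{\Bun_G}\Bun_{P^-}$ is the union of the twists of the $Z^\theta$ by the universal $M$-bundle. It is smooth over $\BunH$ above the open substack $\Bun_M^r$, which is defined by the vanishing of $H^1$ for the subquotients of $\on{Lie}U$. Near a point with defects of degrees $\theta_k$, the stack $\BunH$ is smoothly equivalent, compatibly with defects, to $\prod Z^{\theta_k}$ near a point of $\prod\fs(\Mod^{\theta_k})$.
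\end{enumerate}
For $H=U$ these are proved in \cite[\S\S2, 3, 5.1 and Erratum]{BFGM}. The proofs use two properties of $\overline{G/H}$. First, the cell $U^-\times\Mb$ is the locus where the highest matrix coefficients of the fundamental representations $i\notin I_M$ do not vanish. Second, conjugation by a suitable central cocharacter of $M$ contracts $\overline{G/H}$ onto the closure of $\Mb$. Both properties pass from $\overline{G/U}$ to its quotient $\overline{G/H}$ by the reductive group $M_1$, so the proofs apply to every $H$.

Define $\cA_\theta$ and $\cB_\theta$ to be the $*$-restrictions of $\fs^*\IC_{Z^\theta}$ and $\fs^!\IC_{Z^\theta}$ to the fiber $\Gr_\Mb^{+,\theta}$ over $\theta\cdot x$. They are $M(\cO)$-equivariant, and (Z1) and (Z3) give the assertion of \ref{strata}. In this section and the next we may take $X=\mathbb A^1$. Everything is then equivariant under translations, hence constant along the main diagonal of $X^\theta$.

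\subsection{}
Let $\nu$ be a coweight of $\Mb$ with image $\theta$. Let $\Mod^{\theta,\nu}\subset\Mod^\theta$ be the relative version of $S^\nu$. Its fiber over $\sum\theta_kx_k$ is the union of the products $\prod(S^{\nu_k}\cap\Gr_\Mb^{+,\theta_k})$ with $\sum\nu_k=\nu$. Let $\cD_\nu$ be the $!$-direct image to $X^\theta$ of $\fs^!\IC|_{\Mod^{\theta,\nu}}[\la\nu,2\rc_\Mb\ra]$.

By factorization, the stalks of $\cD_\nu$ are the sums $\bigoplus\bigotimes_kF_{\nu_k}(\cB_{\theta_k})$. The complex $\cD_\nu$ is a hyperbolic localization followed by a finite direct image, so its formation also commutes with $!$-restriction to points of $X^\theta$ \cite{Br,Ri}. Since $\IC$ is self-dual,
\begin{equation}\label{costalk}
\text{the costalk of $\cD_\nu$ at $\theta\cdot x$ is }F_\nu(\mathbb D\cA_\theta).
\end{equation}

\begin{prop}\label{estimate}
For $\theta\neq0$, the complex $\cA_\theta$ lies in perverse degrees $\le-2$, and $\cB_\theta$ lies in perverse degrees $\ge0$.
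\end{prop}

\begin{proof}
The restriction of $\IC$ to $X\times\Gr_\Mb^{+,\theta}$ lies in perverse degrees $\le-1$ and is constant along $X$. This gives the first claim.

For the second, we show by induction on $|\theta|$ that $\cD_\nu$ lies in degrees $\ge0$ for the standard t-structure. Off the main diagonal this follows from the description of the stalks. By \eqref{costalk} and the first claim, the costalk at $\theta\cdot x$ lies in degrees $\ge2$. So the $!$-restriction of $\cD_\nu$ to the diagonal, which is constant, lies in degrees $\ge0$. The localization triangle completes the induction. Taking the stalk at $\theta\cdot x$, we see that every $F_\nu(\cB_\theta)$ lies in degrees $\ge0$.
\end{proof}

\section{The case $H=U$}

In this section $H=U$, so that $\Mb=M$ and $L=T$. In later sections the complexes $\cA_\theta$ of this case are denoted by $\widetilde\cA_\theta$.

\begin{prop}\label{tilde}
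For every $\kk$, the sheaf $h^{-2i}\widetilde\cA_\theta$ has the character of $\Sym^i(\ug)_\theta$, and the odd perverse cohomology of $\widetilde\cA_\theta$ vanishes.
\end{prop}

Put $D_\nu=H_c^{\la\nu,2\rc\ra}(S^\nu\cap\Gr_{U^-},\kk)$. The intersection here is the defect-free part of $\mathbb S^\theta\cap\pi^{-1}(S^\nu)$, and the degree is the top possible one.

\begin{lem}\label{top}
The natural map $D_\nu\to F_\nu(\cB_\theta)$ is an isomorphism. Hence $\cD_\nu$ is a sheaf. It is the top $!$-direct image of the constant sheaf on the defect-free part of $\pi^{-1}(\Mod^{\theta,\nu})$.
\end{lem}

\begin{proof}
By (Z2), we have $F_\nu(\cB_\theta)=R\Gamma_c(\mathbb S^\theta\cap\pi^{-1}(S^\nu),\IC)[\la\nu,2\rc_M\ra]$. Consider the piece where $g\in S^{\nu'}$ and the defect is $\Gr_M(\eta)$, of degree $\theta'\ne0$. Its dimension is at most $\la\nu',\rc\ra+\la\eta+\nu-\nu',\rc_M\ra$. By (Z3) and Proposition \ref{estimate}, the stalks of $\IC$ on it lie in degrees at most
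\[
d_{\theta'}-d_\theta-2-\la\eta,2\rc_M\ra=-\la\nu',2\rc-2\rc_M\ra-2-\la\eta,2\rc_M\ra.
\]
So this piece contributes to $F_\nu(\cB_\theta)$ in degrees $\le-2$. The defect-free part contributes in degrees $\le0$, with $D_\nu$ in degree $0$. By Proposition \ref{estimate} there is no cohomology in negative degrees. The last assertion is checked on stalks, by factorization.
\end{proof}

Given $\theta=\theta_1+\dots+\theta_m$, pull $\cD_\nu$ back to $X^m$. Off the diagonals it is constant, with fiber the sum of the $\bigotimes D_{\nu_k}$ over all $\nu=\sum\nu_k$ with $\nu_k\mapsto\theta_k$. Generization from the main diagonal therefore defines maps $D_\nu\to\bigotimes D_{\nu_k}$.

\begin{lem}\label{coalgebra}
There is a $\Lambda$-graded isomorphism $\bigoplus D_\nu\cong\Dist(\check U)$ under which these maps are the components of the iterated comultiplication.
\end{lem}

\begin{proof}
Let $\lambda\in2\Lambda$ be such that $-\lambda$ is deep, and let $v_\lambda\in W(\lambda)$ be the lowest weight vector. The translate $t^\lambda(S^\nu\cap\Gr_{U^-})$ is the intersection of $S^{\lambda+\nu}$ with the open cell $U^-(\cO)t^\lambda$ of $\Gr_G(\lambda)$. The rest of $S^{\lambda+\nu}\cap\Gr_G(\lambda)$ lies in orbits $S_-^{\lambda'}$ with $\lambda'>\lambda$, so it has dimension less than $\la\nu,\rc\ra$. As in \cite[\S6]{BFGM}, we obtain
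\begin{equation}\label{weyl}
D_\nu\cong W(\lambda)_{\lambda+\nu}=\Dist(\check U)_\nu\cdot v_\lambda\cong\Dist(\check U)_\nu .
\end{equation}

Now take such coweights $\lambda_1,\dots,\lambda_m$, with sum $\lambda$. In the Beilinson--Drinfeld Grassmannian over $X^m$, let $\cW$ be the intersection of the relative versions of $S^\nu$ and $\Gr_{U^-}$. Translation by $\prod_k(t-x_k)^{\lambda_k}$ carries $\cW$ into the open cell of the support of the fusion product of the $\cJ_G(\lambda_k)$. On this cell the fusion product is constant. By \cite[\S6]{MV}, the relative weight functor of the fusion product is the constant sheaf on $X^m$ with fiber $(\bigotimes W(\lambda_k))_{\lambda+\nu}$. So the top $!$-direct image of $\kk_\cW$ maps to this constant sheaf.

Off the diagonals, this map is the tensor product of the isomorphisms \eqref{weyl}. On the main diagonal, it is \eqref{weyl} followed by the map induced by the morphism $\cJ_G(\lambda)\to\cJ_G(\lambda_1)*\dots*\cJ_G(\lambda_m)$ which is the identity on the open orbit. That morphism corresponds to the $\check G$-map $v_\lambda\mapsto\bigotimes v_{\lambda_k}$. So generization for $\cW$ is the comultiplication. All cohomological degrees involved are even, so no signs occur.

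The pull-back of $\cD_\nu$ is obtained by restricting to the closed part of $\cW$ where the $\Lambda_{G,P}$-valued divisor is $\sum\theta_kx_k$. This selects the required components. Finally, the case $m=2$, $\theta_2=0$ shows that \eqref{weyl} does not depend on $\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{tilde}}
The graded dual of $\Dist(\check U)$ is the polynomial ring $\kk[\check U]$, with generators $z_\beta$ indexed by the roots of $\ug$. For a partition $\fP:\nu=\sum n_\beta\beta$ into such roots, put $X^\fP=\prod X^{(n_\beta)}$ and $|\fP|=\sum n_\beta$. Let $i_\fP:X^\fP\to X^\theta$ be the natural finite map.

Over the locus of distinct points, the tensor product of the functionals $z_\beta$ defines a map $i_\fP^*\cD_\nu\to\kk$. It extends uniquely to $X^\fP$, since $X^\fP$ is smooth. By adjunction we get
\[
\cD_\nu\to\bigoplus_\fP(i_\fP)_*\kk .
\]
Each $X^\fP$ has one point over $\theta\cdot x$. By Lemma \ref{coalgebra}, the map on stalks there is evaluation on the monomials $\prod z_\beta^{n_\beta}$, so it is bijective. By uniqueness of the extensions the map is compatible with factorization, and hence it is an isomorphism everywhere.

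Now \eqref{costalk} gives $F_\nu(\mathbb D\widetilde\cA_\theta)\cong\bigoplus_\fP\kk[-2|\fP|]$. Verdier duality preserves the characters of spherical perverse sheaves, and the proposition follows. \qed

\section{Passage to the affine Grassmannian}

\subsection{Test varieties}\label{test}
Fix $n\ge0$ and a central cocharacter $\Gm\to M$ with positive weights on $U$. The subset $\Sigma=\bigcup_{\theta\ge0}\Gr_P^{-\theta}$ is closed in $\Gr_G$. The intersection $\Sigma\cap\Gr_{P^-}^{-\theta}$ is of finite type over $\Gr_M^{-\theta}$, by (Z1), and its boundary lies in the $\Gr_{P^-}^{-\theta'}$ with $\theta'<\theta$. By descending induction on $|\theta|$, we can therefore choose arbitrarily large Schubert varieties $Y_\theta^0\subset\Gr_M^{-\theta}$ such that
\[
Y=\bigcup_{|\theta|\le n}Y_\theta^-,\qquad Y_\theta^-=\Sigma\cap(\fq^-)^{-1}(Y^0_\theta),
\]
is closed. We call $Y$ a \emph{test variety} for $P$.

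It is projective and $\Gm$-stable. The $Y^0_\theta$ are the components of its fixed locus, the $Y_\theta^-$ are the repellers, and the $Y_\theta=Y\cap\Gr_P^{-\theta}$ are the attractors. A union of attractors over a downward closed set of indices is open, and it contains the corresponding repellers. We call it a \emph{standard} open set.

For a complex $\cF$ put
\[
A_\theta\cF=\cF|_{Y_\theta^0}[d_\theta],\qquad B_\theta\cF=\fq^-_!(\cF|_{Y_\theta^-})[d_\theta],
\]
and let $\phi_\theta:B_\theta\cF\to A_\theta\cF$ be the restriction map. We call $\cF$ \emph{admissible} if it is a direct summand of a $\Gm$-equivariant complex and its restriction to each $Y_\theta$ is a pull-back under $\fq$.

\begin{lem}\label{admissible}
\begin{enumerate}
\item An equivariant complex $\cF$ is admissible if its cohomology sheaves are locally constant along the extended orbit map $\mathbb A^1\to Y_\theta$ of every point of every $Y_\theta$.
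\item Let $\cF,\cG$ be admissible, and let $Y'$ be a standard open set. The fiber of the restriction $R\Hom_Y(\cF,\cG)\to R\Hom_{Y'}(\cF,\cG)$ is a successive extension of the complexes $R\Hom(A_\theta\cF,B_\theta\cG)$ with $Y_\theta\not\subset Y'$.
\item Suppose that for $\theta\neq0$ both $\cF$ and $\cG$ have $A_\theta$ in degrees $\le-2$ and $B_\theta$ in degrees $\ge0$, for one t-structure on $Y^0_\theta$. Then every isomorphism $\cF\cong\cG$ over $Y_0$ extends to $Y$.
\end{enumerate}
Statements (2) and (3) remain true when $Y$ is replaced by a standard open set.
\end{lem}

\begin{proof}
(1) The cone of $\fq^*\fq_*(\cF|_{Y_\theta})\to\cF|_{Y_\theta}$ vanishes on $Y_\theta^0$ by the contraction principle. It is locally constant along each extended orbit, so it is zero.

(2) Let $j$ be the inclusion of $Y_\theta$. Braden's theorem \cite{Br,Ri} gives $\fq_*j^!\cG[d_\theta]\cong B_\theta\cG$. Under this isomorphism $\phi_\theta$ is induced by $j^!\to j^*$. Thus $R\Hom(j^*\cF,j^!\cG)=R\Hom(A_\theta\cF,B_\theta\cG)$, and we filter the complement of $Y'$ by the attractors.

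(3) By (2), restriction to $Y_0$ is bijective on morphisms between any two of the complexes $\cF,\cG$.
\end{proof}

\subsection{}
Let $H$ be arbitrary again. Choose an $M$-bundle on the projective curve $X$, induced from $Z(M)^\circ$ and trivialized on the formal disc at $x$. Modification at $x$ defines a map $T\backslash\cS\to\BunH$. Let $\cI$ be the pull-back of $\IC$, shifted so that it equals $\kk$ on the defect-free locus.

We use $\cI$ only on bounded subsets prescribed in advance. After twisting the bundle by a central cocharacter at another point, we may assume that all its modifications which occur lie in $\Bun_M^r$.

For a $T$-equivariant complex $\cN$ with bounded support in $\Gr^0_\Mb$, put
\[
\cN\star\cI=(\on{pr}_{\Gr_G})_!(\on{pr}_{\Gr_\Mb}^*\cN\otimes\cI).
\]

\begin{lem}\label{kernel}
The complex $\cN\star\cI$ is supported on $\Sigma$ and is admissible. The complex $A_\theta(\cN\star\cI)$ is a successive extension, in order of increasing $j$, of the pull-backs from $\Gr_\Mb$ of $(\cN*\iota^*h^j\cA_\theta)[-j]$. For $H=U$ it equals $\cN*\iota^*\cA_\theta$. The same holds for $B_\theta$ and $\cB_\theta$.
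\end{lem}

\begin{proof}
The group $\Gm$ acts trivially on $\Gr_\Mb$, and the defect is constant along the extended orbits in $\Gr_\Mb\times\Gr_P$. So the proof of Lemma \ref{admissible}(1) shows that on this space $\cI$ is a pull-back from $\Gr_\Mb\times\Gr_M$. Admissibility follows by base change.

The space $\cS\cap(\Gr^0_\Mb\times\Gr_{P^-}^{-\theta})$ maps to the central fiber of the twisted Zastava space. It is the base change of $M(\cO)\backslash\mathbb S^\theta\to M(\cO)\backslash\Gr_\Mb$ along
\[
\Gr^0_\Mb\times\Gr_M^{-\theta}\to M(\cO)\backslash\Gr_\Mb,\qquad(m,m')\mapsto m'^{-1}m.
\]
By (Z3), $\cI[d_\theta]$ is the pull-back of $\IC_{Z^\theta}$ there. By (Z2), its restriction and its $!$-direct image to $\Gr^0_\Mb\times\Gr_M^{-\theta}$ are the pull-backs of $\cA_\theta$ and $\cB_\theta$. It remains to tensor with $\cN$ and integrate over $m$.
\end{proof}

Let $\mu$ be an $M$-dominant element of the coroot lattice of $M$, and let $\lambda$ be deep. Put
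\[
\cJ_{\lambda,\mu}=t^{-\lambda}\cdot\cJ_G(\lambda+\mu)[-d_\lambda],\qquad\cJ_\lambda=\cJ_{\lambda,0}.
\]

\begin{prop}\label{compare}
For $|\theta|\le n$, the complex $B_\theta\cJ_{\lambda,\mu}$ is perverse, and $A_\theta\cJ_{\lambda,\mu}\cong\cJ_M(\mu)*\iota^*\widetilde\cA_\theta$.
\end{prop}

\begin{proof}
The supports of these complexes involve only the $M$-dominant coweights $\nu\le\mu$ with image $-\theta$. They are thus bounded independently of $\lambda$, and we choose $Y$ to contain them.

The complex $\cJ_{\lambda,\mu}$ is supported on $\Sigma$. It is admissible by Lemma \ref{admissible}(1), since $t^\lambda$ carries each extended orbit in $Y$ into a single $G(\cO)$-orbit. The complex $B_\theta\cJ_{\lambda,\mu}$ is perverse by \ref{notation}.

For $\nu$ as above, $\lambda+\nu$ is dominant. If $\nu\ne\mu$, the stalk of $\cJ_G(\lambda+\mu)$ at $t^{\lambda+\nu}$ lies in degrees $\le-\la\lambda+\nu,2\rc\ra-2$. So the stalk of $A_\theta\cJ_{\lambda,\mu}$ at $t^\nu$ lies in degrees $\le-\la\nu,2\rc_M\ra-2$. For $\theta\neq0$ this says that $A_\theta\cJ_{\lambda,\mu}$ lies in perverse degrees $\le-2$. For $\theta=0$ we have $A_0=B_0$, and the estimate identifies this perverse sheaf with $\cJ_M(\mu)$.

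By Lemma \ref{kernel} and Proposition \ref{estimate}, the complex $\cJ_M(\mu)\star\cI$ for $H=U$ has the same restriction to $Y_0$ and satisfies the same estimates. By Lemma \ref{admissible}(3), the two complexes are isomorphic on $Y$.
\end{proof}

\noindent\emph{Remark.} For $\mu=0$, we see that the stalks of $\IC(\BunW,\kk)$ are tensor products of stalks of standard sheaves. In good characteristic their dimensions are therefore independent of $\kk$, by \cite{MR}. This is the part of the expectation of \cite{ADR} that concerns $\BunW$.

\section{The intersection form}\label{form}

In this section, $\psi$ and the degrees are those of \ref{dual} for $L=M$. Consider the map $o:\check U\to\psi+\pg^\perp$, $u\mapsto\Ad^*_{u^{-1}}\psi$. We grade the graded duals of the two coordinate rings so that their characters are $\ch\Sym(\ug)$ and $\ch\Sym(\pg^\perp[2])$. The map $o$ respects these gradings.

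A spherical complex on one component of $\Gr_M$ with even perverse cohomology has hypercohomology in a single parity, equal to the sum of the hypercohomologies of its perverse cohomology sheaves. By Propositions \ref{tilde} and \ref{compare}, the spaces $H^*(\Gr_M,B_\theta\cJ_\lambda)$ and $H^*(\Gr_M,A_\theta\cJ_\lambda)$ therefore have the graded dimensions of $\Sym(\ug)_\theta$ and $\Sym(\ug[2])_\theta$. The same holds after applying $\iota^*$.

\begin{prop}\label{orbit}
For $\lambda$ deep, the map
\[
H^*(\Gr_M,\iota^*B_\theta\cJ_\lambda)\to H^*(\Gr_M,\iota^*A_\theta\cJ_\lambda)
\]
induced by $\phi_\theta$ has the same graded rank as the transpose of $o^*:\kk[\psi+\pg^\perp]_\theta\to\kk[\check U]_\theta$.
\end{prop}

\subsection{}
The assertion involves only the Schubert stratification, so we may take $\FF=\mathbb C$ by \cite[\S6.1]{BBD}. It is unchanged when $G$ is replaced by its adjoint group, so we take $G$ adjoint.

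We work with coefficients in $\ZZ_\ell$. Put $R=H^*_T(\on{pt},\ZZ_\ell)$, and let $\delta\in R$ be the product of the positive roots. The roots are prime elements of $R$, coprime to $\ell$. By the parity vanishing over $\FF_\ell$, the $T$-equivariant versions of the four cohomology groups above are free over $R$, and they specialize to the groups with coefficients in $\kk$.

Each Iwahori orbit is a representation of $T$ whose weights are roots. So the localization theorem holds after inverting $\delta$, with coefficients in $\ZZ_\ell$ or in $\FF_\ell$.

\begin{lem}\label{inversion}
For $\cG=A_\theta\cJ_\lambda$ or $B_\theta\cJ_\lambda$, there are isomorphisms $H_T^*(\Gr_M,\cG)\cong H_T^*(\Gr_M,\iota^*\cG)$ compatible with $\phi_\theta$.
\end{lem}

\begin{proof}
The $T$-equivariant stalk of $\iota^*\cG$ at $t^{-\nu}$ is that of $\cG$ at $t^\nu$. So both modules embed into $\bigoplus_\nu H_T^*(\cG_{t^\nu})\otimes_R\on{Frac}R$. After inverting $\delta$ their images agree, by localization. After inverting $\ell$, both images are generated by the image of the cohomology of $\cG$ on $M(\cO)\backslash M(\cK)/M(\cO)$. A free $R$-module is the intersection of these two localizations, so the images are equal.
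\end{proof}

\subsection{}
We may now omit $\iota$. Let $W=H^*(\Gr_G,\cJ_G(\lambda))$. Normalize the Satake equivalence so that $F^-_\nu$ has weight $-\nu$. Then $W$ is the Weyl module with lowest weight vector $v$ of weight $-\lambda$. We write $W_\theta=\Dist(\check U)_\theta\cdot v$.

We use two results of \cite[Lemma 2.2 and \S5]{YZ}. First, $H_T^*(\Gr_G,\cJ_G(\lambda))=W\otimes R$, compatibly with the filtration by semi-infinite orbits. Second, the equivariant Chern class of the determinant bundle, rescaled on each simple factor, acts by an element $c\in\gc\otimes R\otimes\QQ$ of the following form. It is the sum of the simple root vectors, each multiplied by the squared length of the corresponding coroot of $G$ (short coroots having length $1$), plus the element of $\tg\otimes R\otimes\QQ$ given by the normalized invariant form.

Identify $\gc$ with $\gc^*$ rationally by means of this form. Then, up to the signs of the generators,
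\[
c=\psi_G+\tau,
\]
where $\psi_G$ is the functional of \ref{dual} for $L=G$, and $\tau\in\tg^*\otimes R$ is the tautological element. Put $c_M=\psi+\tau$, and let $\mathbb E=c_M+\pg^\perp$, an affine space over $R$ containing $c$. Consider the deformed orbit map
\[
o_R:\check U_R\to\mathbb E,\qquad u\mapsto\Ad^*_{u^{-1}}c_M.
\]
In coordinates ordered by height it is triangular, and its diagonal entries are, up to sign, the roots of $U$. So it becomes an isomorphism after inverting these roots. In particular, $c=\Ad^*_{u_0}c_M$ for some $u_0\in\check U(\on{Frac}R)$.

\subsection{Proof of Proposition \ref{orbit}}
The $R$-dual of $H_T^*(B_\theta\cJ_\lambda)=W_\theta\otimes R$ is $R[\check U]_\theta$, via $w^*\mapsto(u\mapsto w^*(uv))$. Let $\mathbf A$ be the $R$-dual of $H_T^*(A_\theta\cJ_\lambda)$. By localization, $\phi_\theta^*:\mathbf A\to R[\check U]_\theta$ is injective, and it remains injective modulo $\ell$. We will show that
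\begin{equation}\label{image}
\phi_\theta^*(\mathbf A)=o_R^*(R[\mathbb E]_\theta).
\end{equation}
The proposition follows by specializing $R\to\kk$.

Let $\xi\in\mathbf A$ and $\varphi=\phi_\theta^*\xi$. Composing $\xi$ with restriction to $\Gr_M^{\lambda-\theta}$ gives a functional $\hat\xi:W\otimes R\to R$. It factors through the cohomology of the closure of $\Gr_{P^-}^{\lambda-\theta}$. So it kills $W_{\theta'}$ for $\theta'>\theta$, and it equals $\varphi$ on $W_\theta$.

Over $\on{Frac}R$, the eigenspaces of $c$ are the contributions of the individual $T$-fixed points. Those lying in $\Gr_M^{\lambda-\theta'}$ add up to $u_0W_{\theta'}$. Hence $\hat\xi$ kills $u_0W_{\theta'}$ for $\theta'\ne\theta$. It follows that $\hat\xi(u_0uv)=\varphi(u)$ for all $u\in\check U$.

Write $\varphi=F\circ o_R$, where $F$ is a polynomial on $\mathbb E$ of weight $\theta$ whose denominators are products of roots of $U$. Then
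\begin{equation}\label{regular}
F(\Ad^*_{u^{-1}}c)=\varphi(u_0^{-1}u)=\hat\xi(uv)\in R[\check U].
\end{equation}
Suppose that $F$ has a pole along the hyperplane of a root of $U$, and let $\beta$ be the corresponding root of $\ug$. Work at the generic point of this hyperplane, whose residue field has characteristic zero. The leading term of $F$ is homogeneous for $Z(\check M)$, and by \eqref{regular} it vanishes on $\check U\cdot c$. So it vanishes on $Z(\check M)\check U\cdot c$.

This orbit is dense in $\mathbb E$. Indeed, $\ad(c)$ has corank one on $\ug$. The element $c$ is regular and its semisimple part is annihilated only by the roots $\pm\beta$, so the centralizer of $c$ projects onto $\ker\beta\subset\tg$. Choose $\zeta\in\on{Lie}Z(\check M)$ with $\beta(\zeta)\ne0$. Then $[\zeta,c]\notin[\ug,c]$, so the tangent space to the orbit is all of $\ug$. The leading term of $F$ therefore vanishes, a contradiction.

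Thus $F\in R[\mathbb E]_\theta$, and we have a graded embedding $\mathbf A\to R[\mathbb E]_\theta$. It is injective modulo $\ell$, because its composition with $o_R^*$ is. Both sides are free over $R$ with the same graded rank, so it is an isomorphism. This proves \eqref{image}. \qed

\section{Proof of Theorem \ref{main}}

\subsection{}
We return to the notation of \ref{dual}. Fix $n$ and a test variety $Y$ for the parabolic $Q$. Its pieces are indexed by $\gamma\in\Lpos_{G,Q}$ with $|\gamma|\le n$, and $d_\gamma=\la\gamma,2\rc-2\rc_L\ra$.

Let $N_2^-=N^-\cap M_2$. The nilradical of the parabolic dual to $Q$ is $\ug(Q)=\nch_2\oplus\ug$, where $\nch_2$ is spanned by the positive coroots of $M_2$. It lies in degree $0$ and annihilates $\psi$.

Choose points $y_\gamma\in Y_\gamma^0$. Besides $A_\gamma$ and $B_\gamma$ we use a third functor,
\[
C_\gamma\cG=R\Gamma_c(Y\cap N_2^-(\cK)y_\gamma,\cG)[d_\gamma].
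\]
Let $\ch_A\cG$, $\ch_B\cG$, $\ch_C\cG$ be the series in $z$ and $q$ recording the graded dimensions of $(A_\gamma\cG)_{y_\gamma}$, $(B_\gamma\cG)_{y_\gamma}$, $C_\gamma\cG$. Let $\rk\cG$ record the graded ranks of the maps $\phi_\gamma$ at the points $y_\gamma$. All series are taken modulo terms with $|\gamma|>n$.

Let $\mu$ be a large multiple of the sum of the positive coroots of $M_2$. Let $\lambda'$ be deep for $P$, and chosen after $\mu$. Then $\lambda=\lambda'+\mu$ is deep for $Q$. The complex which carries the information about $\BunH$ is
\[
\cF=\cN\star\cI,\qquad\cN=t^{-\mu}\cdot\cJ_\Mb(\mu)[-\la\mu,2\rc_\Mb\ra].
\]

\begin{lem}\label{F}
The complex $\cF$ is admissible on $Y$ and equals $\kk$ on $Y_0$. Moreover:
\begin{enumerate}
\item for $\gamma\ne0$, the complex $A_\gamma\cF$ lies in standard degrees $\le-2$, and $B_\gamma\cF$ in standard degrees $\ge0$;
\item $\ch_C\cF=\ch\Sym(\nch_2)\cdot\sum_\theta\ch\cA_\theta$;
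\item if condition (c) holds, then $A_\gamma\cF$ lies in degrees $\equiv d_\gamma\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
For a spherical perverse sheaf $\cP$ on $\Gr_\Mb$, let $\cP'$ be the perverse sheaf $\cJ_\Mb(\mu)*\iota^*\cP$. Let $\theta$ be the image of $\gamma$ in $\Lambda_{G,P}$. We apply Lemma \ref{kernel} to a large test variety for $P$ containing $Y$.

The coweights occurring in $\Gr_\Mb^+$ lie in $\Lpos_{G,Q}$, so $\cF$ is supported on the set $\Sigma$ attached to $Q$. The image of $Y_\gamma$ in $\Gr_\Mb$ is a bounded subset of $S^{-\gamma}$, and $t^\mu$ carries it into $\Gr_\Mb(\mu-\gamma)$. So $\cF$ has locally constant cohomology on $Y_\gamma$ and is admissible. It equals $\kk$ on $Y_0$, since $\cA_0$ is the unit object.

For $y\in Y^0_\gamma$, the orbit $N_2^-(\cK)y$ maps isomorphically onto $S_-^{-\gamma}$, and its preimage in $\Gr_{P^-}$ is the fiber of $\Gr_{Q^-}$ over $y$. Also $d_\gamma-d_\theta=\la\gamma,2\rc_\Mb\ra$. Hence the following complexes are successive extensions, in order of increasing $j$:
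\begin{align*}
(A_\gamma\cF)_y&\quad\text{of}\quad (h^j\cA_\theta)'_{t^{\mu-\gamma}}[-\la\mu-\gamma,2\rc_\Mb\ra-j],\\
C_\gamma\cF&\quad\text{of}\quad F^-_{\mu-\gamma}((h^j\cA_\theta)')[-j],\\
(B_\gamma\cF)_y&\quad\text{of}\quad F^-_{\mu-\gamma}((h^j\cB_\theta)')[-j].
\end{align*}
For $\theta\ne0$, statement (1) now follows from Proposition \ref{estimate}. For $\theta=0$ it follows from the properties of $\cJ_\Mb(\mu)$. In the second line the $j$-th piece is concentrated in degree $j$, and near its highest weight $W(\mu)$ has the weight multiplicities of $\Sym(\nch_2)$. This gives (2).

For (3), let $\cP=h^j\cA_\theta$. The stalk of $\cP'$ at $t^{\mu-\gamma}$ is $R\Gamma(\Gr_\Mb,\cJ_\Mb(\mu)\otimes t^{\mu-\gamma}\cdot\cP)$. Cut the support of $t^{\mu-\gamma}\cdot\cP$ by the orbits $S^\nu$. On each piece $\cJ_\Mb(\mu)$ is a constant complex in even degrees. This is clear if $\Mb$ is a torus, and otherwise follows from Propositions \ref{tilde} and \ref{compare} for the Borel subgroup of $\Mb$. So the stalk lies in degrees $\equiv\la\gamma,2\rc_\Mb\ra$. Therefore the $j$-th piece of $(A_\gamma\cF)_y$ lies in degrees $\equiv j$. Under (c) we have $j\equiv\la\theta,2\rc_L\ra\equiv d_\gamma$.
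\end{proof}

\subsection{Even complexes}
Call an admissible complex on $Y$ \emph{even} if each $A_\gamma$ and each $B_\gamma$ is a direct sum of complexes $\kk[-j]$ with $j\equiv d_\gamma\pmod2$. We construct such complexes by averaging.

The complex $\cJ_\lambda$, formed for $Q$, is $L(\cO)$-equivariant. So we can define the convolution
\[
\cQ^\gamma=\kk_{\Gr_L^{-\gamma}}*\cJ_\lambda,\qquad \cQ^\gamma_g=R\Gamma\bigl(l\in\Gr_L^{-\gamma},\ \cJ_\lambda(l^{-1}g)\bigr).
\]
Only pairs $(l,g)$ in the space $\cS$ for the unipotent radical of $Q$ contribute. For $g\in Y$ they form a bounded set, independent of $\lambda$. The complex $\cQ^\gamma$ equals $\kk$ on $Y_\gamma$, and it is supported on the $Y_{\gamma'}$ with $\gamma'\ge\gamma$.

Let $r$ be the character of the graded dual of the coordinate ring of the orbit $\check U(Q)\cdot\psi$ over $\kk$. This orbit is closed, since the group is unipotent. So its coordinate ring is the image of the map $o^*$ of Section \ref{form} for $Q$.

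\begin{lem}\label{Q}
The complex $\cQ^\gamma$ is even. Its series $\ch_A,\ch_B,\ch_C,\rk$ are $q^{-d_\gamma}z^\gamma$ times, respectively,
\[
\chi_A=\ch\Sym(\ug(Q)[2]),\quad \chi_B=\ch\Sym(\ug(Q)),\quad \chi_C=\ch\Sym(\nch_2\oplus\ug[2]),\quad r.
\]
\end{lem}

\begin{proof}
Admissibility follows from that of $\cJ_\lambda$ on a larger test variety, by base change. We have $A_{\gamma+\gamma'}\cQ^\gamma=\kk_{\Gr_L^{-\gamma}}*A_{\gamma'}\cJ_\lambda[d_\gamma]$. This complex has constant cohomology sheaves, with fiber $H^*(\Gr_L,\iota^*A_{\gamma'}\cJ_\lambda)[d_\gamma]$. The same holds for $B$, compatibly with $\phi$. So Section \ref{form}, applied to $Q$, gives $\ch_A$, $\ch_B$ and $\rk$.

The degrees occurring in $A_{\gamma'}\cQ^\gamma$ and $B_{\gamma'}\cQ^\gamma$ are all congruent to $d_{\gamma'}$. Schubert varieties have no odd cohomology, so these complexes split, and $\cQ^\gamma$ is even.

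In the same way, $C_{\gamma+\gamma'}\cQ^\gamma=R\Gamma(\Gr_L,\iota^*\cG)[d_\gamma]$, where $\cG$ is obtained from $\cJ_\lambda[d_{\gamma'}]$ by restriction to $N_2^-(\cK)\Gr_L^{-\gamma'}$ and $!$-direct image to $\Gr_L^{-\gamma'}$. Now $\cJ_\lambda=t^{-\mu}\cdot\cJ_{\lambda',\mu}[-\la\mu,2\rc_M\ra]$, where $\cJ_{\lambda',\mu}$ is formed for $P$. Let $\theta$ be the image of $\gamma'$. By Proposition \ref{compare}, $t^\mu\cdot\cG$ is the image of $\cJ_M(\mu)*\iota^*\widetilde\cA_\theta$ under the t-exact functor corresponding to restriction from $\check M$ to $\check L$. By Proposition \ref{tilde}, $\iota^*\cG$ therefore has even perverse cohomology, with the character of $\Sym(\nch_2\oplus\ug[2])_{\gamma'}$. Taking hypercohomology gives $\ch_C$.
\end{proof}

\begin{prop}\label{E}
There is an even complex $\cE$ on $Y$, equal to $\kk$ on $Y_0$, such that $\rk\cE=1$ and
\[
\ch_A\cE=\chi_A/r,\qquad\ch_B\cE=\chi_B/r,\qquad\ch_C\cE=\chi_C/r.
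\]
\end{prop}

\begin{proof}
We adapt the arguments of \cite{JMW}. Direct summands of even complexes are even. By Lemma \ref{admissible}(2), every morphism between even complexes over a standard open set extends to $Y$. An indecomposable complex has a local endomorphism ring. So an indecomposable even complex restricts to an indecomposable complex, or to zero, on each standard open set. Two such complexes with isomorphic non-zero restrictions are isomorphic. Write $Y_{\le\gamma}=\bigcup_{\gamma'\le\gamma}Y_{\gamma'}$.

Let $\cE^\gamma$ be the indecomposable summand of $\cQ^\gamma$ which is non-zero on $Y_\gamma$. Given an indecomposable even complex, take a minimal $\gamma$ for which its $A_\gamma$ is non-zero, and restrict to $Y_{\le\gamma}$. We see that it is an even shift of $\cE^\gamma$. The other summands of $\cQ^\gamma$ are shifts of complexes $\cE^{\gamma'}$ with $\gamma'>\gamma$. Hence the even shifts of the $\cQ^\gamma$ generate the split Grothendieck group of even complexes.

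For $\bullet=A,B,C$, the identity
\[
r\cdot\ch_\bullet\cG=\chi_\bullet\cdot\rk\cG
\]
is additive in $\cG$, and it holds for the shifts of the $\cQ^\gamma$ by Lemma \ref{Q}. So it holds for all even $\cG$.

It remains to show that $\cE=\cE^0$ has $\rk\cE=1$. The map $\phi_0$ is an isomorphism. Suppose that $\phi_\gamma$ is non-zero at $y_\gamma$ for some $\gamma\neq0$. Then some composition $\kk[k]\to B_\gamma\cE\to A_\gamma\cE\to\kk[k]$ is an isomorphism. The attractor $Y_\gamma$ is closed in $Y_{\le\gamma}$. By the description of $\phi_\gamma$ in the proof of Lemma \ref{admissible}(2), a shift of $\kk_{Y_\gamma}$ is a direct summand of $\cE|_{Y_{\le\gamma}}$. This contradicts indecomposability.
\end{proof}

\subsection{Proof that (a) implies (b)}\label{ab}
The differential of the orbit map is $\pm E$, extended by zero on $\nch_2$. Functions with independent differentials are algebraically independent. Hence, coefficient by coefficient,
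\[
\ch\Sym(\ug_\kk/\ker E_\kk)\ \le\ r\ \le\ \ch\Sym(\ug_\QQ/\ker E_\QQ).
\]
The second inequality holds because $o^*$ is defined over $\ZZ$, and its rank over $\QQ$ is given by the right-hand side: in characteristic zero the orbit is a smooth cone with tangent space $\on{Im}E$.

Under (a) the two bounds coincide, and Proposition \ref{E} gives
\begin{gather*}
\ch_A\cE=\ch\Sym((\nch_2\oplus\ug^f)[2]),\qquad\ch_B\cE=\ch\Sym(\nch_2\oplus\ker E_\QQ),\\
\ch_C\cE=\ch\Sym(\nch_2\oplus\ug^f[2]).
\end{gather*}
Recall that $\ug^f$ lies in degrees $\le0$ and $\ker E_\QQ$ in degrees $\ge0$. So $\cE$ satisfies the estimates of Lemma \ref{F}(1), and $\cE\cong\cF$ by Lemma \ref{admissible}(3). Comparing $\ch_C\cE$ with Lemma \ref{F}(2) gives (b) in heights $\le n$, and $n$ was arbitrary.

The implication (b)$\Rightarrow$(c) is immediate.

\subsection{Proof that (c) implies (a)}
Suppose that (a) fails. Take $\gamma$ of minimal height such that the rank of $E$ on $\ug_\gamma$ drops, and put $n=|\gamma|$. In heights less than $n$ the argument of \ref{ab} applies. So $\cE\cong\cF$ on the union of the $Y_{\gamma'}$ with $|\gamma'|<n$.

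Let $\Phi$ be the fiber of $Y_\gamma^-$ over $y_\gamma$. The set $\Phi\smallsetminus\{y_\gamma\}$ lies in this union, so $\Omega=R\Gamma_c(\Phi\smallsetminus\{y_\gamma\},-)[d_\gamma]$ is the same for $\cE$ and for $\cF$. For both complexes we have a triangle
\[
\Omega\to(B_\gamma)_{y_\gamma}\xrightarrow{\phi_\gamma}(A_\gamma)_{y_\gamma}.
\]

The orbit map is faithfully flat onto the orbit. So $\ch_B\cE=\chi_B/r$ is the character of the graded dual of the coordinate ring of the scheme-theoretic stabilizer of $\psi$. The Lie algebra of this stabilizer is $\nch_2\oplus\ker E_\kk$. By Lemma \ref{rank}, it has a non-zero component of weight $\gamma$ in some degree $j\le-1$. Hence $H^j(B_\gamma\cE)\ne0$, and $j\equiv d_\gamma$.

Since $\rk\cE=1$, the map $\phi_\gamma$ vanishes on the stalk cohomology of $\cE$. Therefore $H^j(\Omega)\ne0$. But $H^j(B_\gamma\cF)=0$ by Lemma \ref{F}(1), so $H^{j-1}(A_\gamma\cF)\ne0$. By Lemma \ref{F}(3), condition (c) fails. This completes the proof of Theorem \ref{main}. \qed

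\section{The exceptional primes}

We now prove Theorem \ref{primes}. The map $E$ depends only on the structure constants of the root vectors. So we may treat one simple factor at a time and change $\check G$ within its isogeny class. The good primes of $G$ and $\check G$ are the same.

\subsection{Good primes}
Take $\check G$ to be a general linear group in type $A$, and simple and simply connected otherwise. In good characteristic $\gc_\kk$ then has a non-degenerate invariant form. It identifies $E$ with $\ad(e)$, where $e$ is a combination of the $e_{\alpha_i}$, $i\in I_L$, with non-zero coefficients.

The element $e$ is regular in $\on{Lie}\check L$, and $2\rc_L$ is a cocharacter associated with it. For such groups, the centralizer in the Lie algebra of a nilpotent element lies in non-negative degrees for an associated cocharacter \cite[Proposition 5.8]{Ja}. By Lemma \ref{rank}, condition (a) holds.

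\subsection{Bad primes}
Let $H=[P,P]$. Suppose that the rank drops for a parabolic of a standard Levi subgroup of $G$. Then it drops for the parabolic of $G$ with the same $M$, because the smaller nilradical is a direct summand compatible with $E$.

If $\ell$ is bad, the Dynkin diagram of $\check G$ contains $B_2$, $G_2$ or $D_4$ for $\ell=2$; it contains $G_2$, $F_4$ or $E_6$ for $\ell=3$; and it contains $E_8$ for $\ell=5$. It suffices to treat these cases.

In rank two, let $\alpha$ be the simple root of $\check M$. For a root $\beta$ of $\ug$ of degree $-1$, the vector $e_\beta$ lies in $\ker E_\kk$ when $\ell$ divides the constant $k$ in $[e_\beta,f_{\beta+\alpha}]=\pm kf_\alpha$. If $\alpha$ is long and $\beta$ is the short simple root, then $k=2$ for $B_2$ and $k=3$ for $G_2$. If $\alpha$ is the short simple root of $G_2$ and $\beta$ is the sum of the two simple roots, then $k=2$. Now apply Lemma \ref{rank}.

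In the remaining cases, remove the node whose coefficient in the highest root is $\ell$. The prime $\ell$ does not divide the ratio of squared root lengths, so $E$ is again identified with $\ad(e)$. The simple factors of $\check M$ are of type $A_{k-1}$ with $k\le\ell$, so $\ad(e)^\ell=0$. On the part $\ug_1$ of height one, the kernel over $\kk$ therefore has dimension at least $\dim\ug_1/\ell$. Over $\QQ$ its dimension is the number of irreducible $\mathfrak{sl}_2$-summands of $\ug_1$. We denote irreducible $\mathfrak{sl}_2$-modules by their dimensions.
\[
\begin{array}{c|c|c|c|c|c}
\check G&\ell&\check M&\ug_1&\dim\ug_1/\ell&\dim\ker\text{ over }\QQ\\ \hline
D_4&2&A_1A_1A_1&2\otimes2\otimes2&4&3\\
F_4&3&A_2A_1&(5\oplus1)\otimes2&4&3\\
E_6&3&A_2A_2A_1&3\otimes3\otimes2&6&5\\
E_8&5&A_4A_3&(7\oplus3)\otimes4&8&7
\end{array}
\]
In each case the rank drops. This proves Theorem \ref{primes}. \qed

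\end{document}
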